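\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Chain}{\mathrm{Chain}}
\newcommand{\Tri}{\mathrm{Triangle}}
\newcommand{\Eq}{\mathrm{Equality}}
\newcommand{\PN}{P_{\mathrm{NOF}}}
\title{Matrix Multiplication and the Limits of Behrend's Protocol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
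Three players each know some fixed linear forms of an integer vector with entries at most $N$, and want to decide whether another linear form vanishes on it. This includes Equality and the Number On the Forehead problem Exactly-$N$, which has an $O(\sqrt{\log N})$-bit protocol based on Behrend's construction. We classify all such problems. The deterministic complexity is always one of the following: constant, between $(\log N)^{\Omega(1)}$ and $O(\sqrt{\log N})$, $(\kappa+o(1))\log N$, $\log N+O(1)$, or $2\log N+O(1)$. Linear algebra decides which case occurs, and $\kappa$ is a single universal constant.

The middle class has a complete problem: recognizing the terms of the matrix multiplication tensor inside the structure tensor of $\Z_N^2$. Alman and B{\l}asiok asked whether its trivial $\log N$-bit protocol can be improved, perhaps to $o(\log N)$. We give a protocol showing $\kappa<0.842$, and we show that $\kappa\ge 3-6/\omega$. With the recently announced value $\omega=9/4$ of the matrix multiplication exponent, this gives $\kappa\ge 1/3$. Thus three players can test a linear equation with $o(\log N)$ bits exactly when Behrend's sum-of-squares argument applies to it.
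\end{abstract}

\section{Introduction}

In the three-player Number On the Forehead (NOF) model, there are three inputs and each player sees all but one. The paper that introduced the model \cite{CFL83} also found its best-known protocol. To decide whether three integers of size at most $N$ have a prescribed sum, the players need only $O(\sqrt{\log N})$ bits. This problem is called Exactly-$N$. The protocol rests on Behrend's construction \cite{Beh46}, and it works because every monomial of $(x+y+z)^2$ is known to some player. After cutting their numbers into digits, the players can cheaply evaluate a sum of squares that vanishes only on accepting inputs.

The same argument solves other problems. If the players hold $x$, $y$ and $x+y$, it tests whether $x=y$; this is the setting of progression-free sets. If they hold $x$, $(y,h)$ and $(x+y,h)$, it tests whether $x=h$; this is the setting of skew corner-free sets \cite{Pra24,Bek24}. In each example, the square of the form being tested is a sum of quadratic forms known to individual players. Is there any other way to test a linear equation cheaply?

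Lower bounds here are difficult. All of these problems have constant randomized complexity, and often any two of the players together know the answer. For Exactly-$N$, a bound of $(\log N)^{\Omega(1)}$ was proved only recently \cite{JLLOS25}. The sifting method, which gives deterministic lower bounds for some NOF problems with constant randomized complexity, has reached $\Omega(\sqrt{\log N})$ \cite{KLM24,KL25}.

Alman and B{\l}asiok \cite{AB23} treated NOF communication as communication under a promise $\PN$, and observed that $\PN$ is the matrix multiplication tensor. They also embedded $\PN$ in the structure tensor $T_{\Z_N^2}$, which leads to the following problem. The players hold
\[
(a,b),\qquad (c,d),\qquad (a+c,\,b+d)\qquad\text{in }\Z_N^2,
\]
and must decide whether $b=c$. Write $t(N)=\cc(\PN,T_{\Z_N^2})$ for its deterministic complexity. They showed that $t(N)$ lies between $(\omega-2)\log N$ and about $\log N$, so that any protocol with a better leading constant is a subcubic matrix multiplication algorithm. They proposed improving the upper bound as a route to NOF lower bounds.

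\subsection{Our contributions}

Let $E_p$ be the space of linear forms known to player $p$. Call a real quadratic form \emph{local} if it can be written as $q_1+q_2+q_3$, where $q_p$ is a real quadratic form in members of $E_p$. Say that player $p$ \emph{knows} $\ell$ if $\ell\in E_p$, and that the pair $\{p,q\}$ knows $\ell$ if $\ell\in E_p+E_q$. Logarithms are in base $2$ unless indicated.

\paragraph{A Classification of Linear Equations}
Our main result shows that the problem of Alman and B{\l}asiok is the only new phenomenon among single equations, beyond Equality and Behrend's argument.

\begin{theorem}\label{thm:main}
The limit $\kappa=\lim_{N\to\infty}t(N)/\log N$ exists. Fix spaces $E_1,E_2,E_3$ of rational linear forms and a form $\ell\in E_1+E_2+E_3$. Let $c(N)$ be the deterministic complexity of deciding whether $\ell(v)=0$, for integer vectors $v$ with entries in $[-N,N]$. If some player knows $\ell$, then $c(N)\le1$. Otherwise:
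\begin{enumerate}
\item If $\ell^2$ is local, then $(\log N)^{\Omega(1)}\le c(N)\le O(\sqrt{\log N})$.
\item If $\ell^2$ is not local, then
\[
c(N)=\begin{cases}
(\kappa+o(1))\log N&\text{if all three pairs know }\ell,\\
\log N+O(1)&\text{if one or two pairs know }\ell,\\
2\log N+O(1)&\text{if no pair knows }\ell.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The criterion on squares resembles the one of Gowers and Wolf \cite{GW10} for the true complexity of a linear system.

\paragraph{The Cost of Checking the NOF Promise}
We next show that the middle class differs from its neighbours.

\begin{theorem}\label{thm:kappa}
Let $\gamma=\log_{343}(49^3/864)=0.8417\ldots$. Then
\[
\Big(3-\frac6\omega\Big)\log N\ \le\ t(N)\ \le\ \gamma\log N+O(\sqrt{\log N}).
\]
In particular, $\omega=9/4$ gives $1/3\le\kappa<0.842$.
\end{theorem}

This answers the question of \cite{AB23}: the trivial protocol is not optimal, but it can be improved by only a constant factor. Their reduction now gives
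\[
\cc(I,\PN)\ge\cc(I,T_{\Z_N^2})-0.842\log N
\]
for every NOF problem $I$ and all large $N$.

The protocol has one player describe a pair of numbers by revealing, in each digit position, a digit of just one of them. The player does not say which, and this shortens the message. The other two players infer the choices, and the three sets of choices are then verified by one run of the Exactly-$N$ protocol. The patterns of zero and nonzero digits come from the two-families construction of Cohn, Kleinberg, Szegedy and Umans \cite{CKSU05}. Combining three rotated copies also appears there and in Strassen's laser method \cite{Str87}. What we add is an interactive, deterministic implementation for this particular embedding, together with a check that removes carries at negligible cost.

\paragraph{Systems of Equations}
The classification extends to systems, apart from one family. For an algebraic number $\theta$, let $\Tri_\theta$ be the problem in which the players hold $x$, $y$ and $x+y$ in $\Q(\theta)$, written in a fixed basis, and test whether $y=\theta x$.

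\begin{theorem}\label{thm:systems}
For every fixed system of linear equations in the players' forms, at least one of the following holds.
\begin{enumerate}
\item[(a)] It can be tested with $O(\sqrt{\log N})$ bits.
\item[(b)] It requires $(\omega-2)\log N-O(1)$ bits.
\item[(c)] $\Tri_\theta$ reduces to it, for some $\theta$ with no real conjugate.
\end{enumerate}
\end{theorem}

For $\theta=\sqrt{-1}$, the exceptional problem corresponds to subsets of the grid without isosceles right triangles of a given orientation; see \cite{Pra24} for related questions.

\paragraph{What Is Assumed and What Remains Open}
The value $\omega=9/4$ comes from recent preprints of OpenAI \cite{Ope26a,Ope26b}. We use it as a black box and have not checked its proof. All of our bounds are proved in terms of $\omega$, and $\omega>2$ is enough for $\kappa>0$. The lower bound on $t(N)$ is a short consequence of known results; the classification and the protocol are the new parts.

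We do not resolve the central problem raised in \cite{AB23}, which is to prove an $\Omega(n)$ lower bound for the NOF problem $\Eval_{\mathbb{F}_3^n}$. We also do not determine $\kappa$ or the complexity of the problems in case (c).

\section{Tensor Preliminaries}

Tensors have order three and are over $\C$. We write $R(T)$ for the rank of $T$. A \emph{zeroing out} of $T$ sets some of its variables to zero, and does not increase rank. The matrix multiplication tensor is
\[
\langle N,N,N\rangle=\sum_{i,j,k\in[N]}x_{ij}y_{jk}z_{ki},
\]
and $\omega=\inf_{N\ge 2}\log_N R(\langle N,N,N\rangle)$. For a finite abelian group $G$, the structure tensor $T_G=\sum_{g,h}x_gy_hz_{g+h}$ has rank $|G|$, by the Fourier transform.

We use three results about these tensors. The first is a case of the asymptotic sum inequality.

\begin{theorem}[\cite{Sch81}]\label{thm:sum}
The direct sum of $k$ copies of $\langle N,N,N\rangle$ has rank at least $kN^\omega$.
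\end{theorem}

The second extends Sch\"onhage's theorem on partial matrix multiplication. It follows from the asymptotic sum inequality and the bound on the value of partial and weighted matrix multiplication in \cite[Section 2.2]{Li26}, which builds on \cite{Sch81,Vra24,Ope26a}.

\begin{theorem}[\cite{Li26}]\label{thm:partial}
For every $\Phi\subset[N]^3$, the tensor $\sum_{(i,j,k)\in\Phi}x_{ij}y_{jk}z_{ki}$ has rank at least $|\Phi|^{\omega/3}$.
\end{theorem}

\begin{theorem}[\cite{Ope26a,Ope26b}]
$\omega=9/4$.
\end{theorem}

\section{Linear tests and promise problems}

A promise problem is a pair $I\subset P$ of sets of input triples. The players hold the three entries of a triple in $P$, and decide whether it lies in $I$. They write on a shared blackboard, and the transcript determines the answer. We write $\cc(I,P)$ for the least worst-case number of bits. Letting the players accept privately, as in \cite{AB23}, changes this by $O(1)$.

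We identify $I$ and $P$ with $\{0,1\}$-valued tensors. The inputs giving one transcript form a zeroing out of $P$, and $I$ is the sum of these over accepting transcripts. Hence, as in \cite{AB23},
\begin{equation}\label{eq:rank}
\cc(I,P)\ge\log\big(R(I)/R(P)\big).
\end{equation}

We need two facts about NOF communication. Deciding whether $x+y+z=0$ in $\Z_M$ takes $O(\sqrt{\log M})$ bits \cite{CFL83}. Deciding it for integers in $[-N,N]$ requires $(\log N)^{\Omega(1)}$ bits \cite{JLLOS25}.

\begin{definition}
A \emph{linear test} $\cL=(E_1,E_2,E_3,\Lambda)$ consists of four spaces of linear forms on $\Q^d$, with $\Lambda\subset E_1+E_2+E_3$. On input $v\in\Z^d\cap[-N,N]^d$, player $p$ receives the values at $v$ of the forms in $E_p$. The input is accepting if all forms in $\Lambda$ vanish at $v$. We write $\cc_N(\cL)$ for the complexity of this promise problem.
\end{definition}

Implied constants may depend on $\cL$.

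\begin{definition}
A test $\cL'$ on $\Q^{d'}$ \emph{reduces} to $\cL$ if there is a linear map $\varphi:\Q^{d'}\to\Q^d$ with $E_p\circ\varphi\subset E_p'$ for all $p$, and $\Lambda\circ\varphi=\Lambda'$.
\end{definition}

After scaling, $\varphi$ is integral, and the players can simulate the input $\varphi(v)$ without communicating. So $\cc_N(\cL')\le\cc_{CN}(\cL)$ for some constant $C$. Reductions compose.

Two tests will serve as sources of hardness. In $\Eq$, one player knows $s$, the other two know $s'$, and they test $s=s'$. Different accepting inputs have different transcripts, so $\cc_N(\Eq)\ge\log N$.

For $n\ge1$, in $\Chain_n$ the players know $x=(x_0,\dots,x_n)$, $y=(y_0,\dots,y_n)$ and $x+y$, and they test
\[
x_j=y_{j-1}\qquad(1\le j\le n).
\]
This also makes sense modulo $N$. The complexity of $\Chain_1$ modulo $N$ is $t(N)$.

\begin{fact}\label{fact:lift}
The complexity of $\Chain_n$ modulo $N$ is at most $\cc_N(\Chain_n)+2(n+1)$.
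\end{fact}
\begin{proof}
Lift each $x_j$ and $y_j$ to $[0,N)$. The first two players announce $\lfloor2x_j/N\rfloor$ and $\lfloor2y_j/N\rfloor$. This places $x_j+y_j$ in a known half-open interval of length $N$, so the third player recovers it from its residue. They then run the integer protocol.
\end{proof}

\subsection{The constant $\kappa$ and its lower bound}

The problem $\Chain_1$ has a symmetric form. Let the players compute
\begin{align*}
(a_1,b_1)&=(-x_0-x_1,\ x_1),\\
(a_2,b_2)&=(y_0,\ -y_0-y_1),\\
(a_3,b_3)&=(-x_1-y_1,\ -x_0-y_0).
\end{align*}
Each of these is an invertible change of that player's input, over $\Z$ or $\Z_N$. With player indices taken modulo $3$, the promise becomes
\begin{equation}\label{eq:twist}
b_p-a_{p+1}=\tau\quad\text{for all }p,
\end{equation}
where $\tau=x_1-y_0$. The task is to decide whether $\tau=0$. One can think of an NOF instance in which the two views of every forehead differ by the same unknown shift. Modulo $N$, the inputs with $\tau=0$ form the tensor $\langle N,N,N\rangle$.

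\begin{lemma}\label{lem:limit}
The limit $\kappa=\lim t(N)/\log N$ exists.
\end{lemma}
\begin{proof}
We first show that $t(MN)\le t(M)+t(N)$. Given an instance of \eqref{eq:twist} modulo $MN$, the players reduce it modulo $M$ and test whether $M$ divides $\tau$. If so, then
\[
\lfloor b_p/M\rfloor-\lfloor a_{p+1}/M\rfloor\equiv\tau/M\pmod N
\]
for all $p$. This is an instance modulo $N$.

Now fix $M\ge2$, and let $j$ be least with $M^j>2N$. An integer instance of size $N$ has $|\tau|\le2N$, so it can be solved modulo $M^j$. By Fact~\ref{fact:lift}, $t(N)\le j\,t(M)+4$. Thus $\limsup_N t(N)/\log N\le t(M)/\log M$ for every $M$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:kappa}]
The inputs giving an accepting transcript form a zeroing out of $T_{\Z_N^2}$, which has rank at most $N^2$. All its terms belong to $\langle N,N,N\rangle$. By Theorem~\ref{thm:partial}, it has at most $N^{6/\omega}$ terms. There are $N^3$ accepting inputs, so there are at least $N^{3-6/\omega}$ transcripts.
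\end{proof}

For systems of equations we also need the longer chains.

\begin{lemma}\label{lem:chain}
For every fixed $n\ge1$, we have $\cc_N(\Chain_n)\ge(\omega-2)\log N-O(1)$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:lift}, we may work modulo $N$. The promise tensor has rank $N^{n+1}$. Accepting inputs are parametrized by $w\in\Z_N^{n+2}$, with $x=(w_0,\dots,w_n)$ and $y=(w_1,\dots,w_{n+1})$. The kernels of the three views are generated by $e_{n+1}$, by $e_0$, and by $\varepsilon=(1,-1,1,\dots)$.

The vectors $e_{n+1},e_0,\varepsilon,e_2,\dots,e_n$ form a basis of $\Z_N^{n+2}$. In this basis, player $p$ sees exactly the coordinates other than the $p$-th. So the tensor of accepting inputs is a direct sum of $N^{n-1}$ copies of $\langle N,N,N\rangle$. Apply Theorem~\ref{thm:sum} and \eqref{eq:rank}.
\end{proof}

\subsection{A protocol with $0.842\log N$ bits}

Write integers $0\le u<7^m$ with $m$ digits in base $7$. Let $\supp(u)\subset[m]$ be the set of positions of nonzero digits, and let $\sigma(u)$ be the digit sum. Call a pair $(u,v)$ \emph{split} if $\supp(u)$ and $\supp(v)$ partition $[m]$. Its \emph{pattern} is $\supp(u)$. There are $6^m$ split pairs with each pattern, and $12^m$ in total.

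The next lemma lets the players certify, with $O(\log m)$ bits, that a shift of a split pair is still split.

\begin{lemma}\label{lem:split}
Let $Q\in\{7^m,7^m+1,7^m+2\}$, and let $(u,v)$ be split. Suppose that $0\le u',v'<7^m$ satisfy
\begin{gather}
u'+v'\equiv u+v\pmod Q,\label{eq:cong}\\
\sigma(u')+\sigma(v')=\sigma(u)+\sigma(v),\qquad|\supp(u')|+|\supp(v')|=m.\label{eq:stats}
\end{gather}
Then $(u',v')$ is split. If it has the same pattern as $(u,v)$, then $(u',v')=(u,v)$.
\end{lemma}
\begin{proof}
Adding $u$ and $v$ produces no carry. So $u+v<7^m$, all $m$ digits of $u+v$ are nonzero, and $\sigma(u+v)=\sigma(u)+\sigma(v)$.

By \eqref{eq:cong}, the difference $(u'+v')-(u+v)$ is $0$ or $Q$. Every integer is congruent to its digit sum modulo $6$, so by \eqref{eq:stats} the difference is divisible by $6$. Since $Q$ is $1$, $2$ or $3$ modulo $6$, the difference is $0$.

Each carry in the addition of $u'$ and $v'$ lowers the digit sum by $6$. By \eqref{eq:stats} there are therefore no carries. As every digit of the sum is nonzero, the supports of $u'$ and $v'$ cover $[m]$. Their sizes add up to $m$, so they are disjoint. Finally, a split pair is determined by its sum and its pattern.
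\end{proof}

We also need short lists of offsets that move an arbitrary pair to a split one.

\begin{lemma}\label{lem:lists}
Let $Q$ be as above, and identify $\Z_Q$ with $\{0,\dots,Q-1\}$. There are lists $A_Q,B_Q\subset\Z_Q^2$ with
\[
|A_Q|=O\big(m(49/12)^m\big),\qquad|B_Q|=O\big(m(49/6)^m\big)
\]
such that the following hold for every $(a,b)\in\Z_Q^2$.
\begin{itemize}
\item Some $(\alpha,\beta)\in A_Q$ makes $(a-\alpha,b-\beta)$ split.
\item For every $S\subset[m]$, some $(\alpha,\beta)\in B_Q$ makes $(a-\alpha,b-\beta)$ split with pattern $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $(a,b)$ and a target set $F\subset\Z_Q^2$. The probability that $k$ independent uniform offsets all miss $F$ is at most $\exp(-k|F|/Q^2)$. There are at most $2^mQ^2$ choices of a pair and a target, so $k=\lceil(Q^2/|F|)\ln(2^{m+1}Q^2)\rceil$ suffices. Use $|F|=12^m$ for the first list and $|F|=6^m$ for the second.
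\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:kappa}]
By Fact~\ref{fact:lift}, we may assume that \eqref{eq:twist} holds over the integers, with $|\tau|\le2N$. Let $m$ be least with $343^m>2N$, and put $Q_p=7^m+p-1$ for $p=1,2,3$. These moduli are pairwise coprime, since $7^m$ is odd. Thus $\tau=0$ if and only if every $Q_p$ divides $\tau$. Fix any bijection between the subsets of $[m]$ and $\Z_{2^m}$, so that patterns can be added.

\emph{Announcements.} There are three rounds. In round $p$, player $p$ names an offset $(\alpha,\beta)$ for which
\[
(u,v)=(a_p-\alpha,\ b_p-\beta)\bmod Q_p
\]
is split. Let $S_p$ be its pattern, which is not announced. Players $p-1$ and $p+1$, respectively, compute
\[
u'=(b_{p-1}-\alpha)\bmod Q_p,\qquad v'=(a_{p+1}-\beta)\bmod Q_p.
\]
By \eqref{eq:twist}, we have $u'\equiv u+\tau$ and $v'\equiv v-\tau$, so \eqref{eq:cong} holds. Using $O(\log m)$ bits, the players check that $u',v'<7^m$ and that \eqref{eq:stats} holds. They reject if a check fails.

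If the checks pass, then $(u',v')$ is split by Lemma~\ref{lem:split}. Its pattern $S_p'$ is known to player $p-1$ as $\supp(u')$, and to player $p+1$ as $[m]\setminus\supp(v')$. The lemma also gives
\begin{equation}\label{eq:key}
S_p=S_p'\quad\Longrightarrow\quad Q_p\mid\tau.
\end{equation}

In rounds $1$ and $2$, the offset comes from $A_{Q_p}$. Player $3$ then knows $S_1'$ and $S_2'$, and chooses an offset from $B_{Q_3}$ with $S_3=-S_1'-S_2'$.

\emph{Verification.} Each $S_p'$ is known to both players other than $p$, so $(S_1',S_2',S_3')$ is an NOF input. The players check
\begin{equation}\label{eq:eval}
S_1'+S_2'+S_3'=0\quad\text{in }\Z_{2^m}
\end{equation}
with the $O(\sqrt m)$-bit protocol of \cite{CFL83}. Each player $p$ also sends one bit saying whether
\begin{equation}\label{eq:own}
S_p+S_{p-1}'+S_{p+1}'=0.
\end{equation}
They accept if all checks pass.

\emph{Correctness.} If $\tau=0$, then $(u',v')=(u,v)$ in each round. The choice of $S_3$ ensures \eqref{eq:eval} and \eqref{eq:own}, so the players accept. Conversely, \eqref{eq:eval} and \eqref{eq:own} imply $S_p=S_p'$ for every $p$. Then $\tau=0$ by \eqref{eq:key}.

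\emph{Cost.} The total number of bits is
\[
2m\log\frac{49}{12}+m\log\frac{49}{6}+O(\sqrt m)=m\log\frac{49^3}{864}+O(\sqrt m).
\]
Since $m=\log_{343}N+O(1)$, this is the claimed bound.
\end{proof}

The two bounds have an extremal form. It contrasts with the planar case, where skew corner-free sets can have density $N^{-o(1)}$ \cite{Bek24}.

\begin{corollary}
Let $r(N)$ be the largest size of a subset of $\Z_N^3$ that does not contain three points, not necessarily distinct, of the form
\[
(i,j+\tau,*),\qquad(*,j,k+\tau),\qquad(i+\tau,*,k),\qquad\tau\ne0,
\]
where the stars are arbitrary. Then $N^{2.158}\le r(N)\le N^{6/\omega}$ for large $N$.
\end{corollary}
\begin{proof}
A set has this property exactly when restricting the players to its three coordinate projections leaves no rejecting input of \eqref{eq:twist}. The proof of the lower bound in Theorem~\ref{thm:kappa} bounds its size by $N^{6/\omega}$. The most popular accepting transcript of an optimal protocol gives such a set of size at least $N^3/2^{t(N)}$.
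\end{proof}

\subsection{Behrend's protocol for local squares}

We now state the argument of \cite{Beh46,CFL83} in the generality we need. Real coefficients are allowed, which matters for systems. Write $\Lambda_\R$ for the real span of $\Lambda$.

\begin{lemma}\label{lem:behrend}
Let $\cL$ be a linear test, and let $0\ne\ell\in\Lambda_\R$ have a local square. There is a protocol with $O(\sqrt{\log N})$ bits that passes every accepting input, and passes only inputs with $\ell(v)=0$.
\end{lemma}
\begin{proof}
List integer bases of $E_1,E_2,E_3$ as $f_1,\dots,f_D$, and put $u=(f_1(v),\dots,f_D(v))$. Each coordinate of $u$ belongs to one player. Let $V\subset\Q^D$ be the image of $\Q^d$, and let $V_0\subset V$ be the image of the accepting subspace. Since $\Lambda\subset E_1+E_2+E_3$, we may regard $\ell$ as a linear function on $V$ that vanishes on $V_0$. On $V$, its square is a sum of three quadratic forms, each involving one player's coordinates.

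Choose an integer matrix $H$ with independent rows and kernel $V_0$, such that some subset of its rows has common kernel $V$. Let $J$ be a rational right inverse of $H$, and let $L$ be the largest $\ell_1$-norm of a row. Put $B=\max(8L,2^{\lceil\sqrt{\log N}\rceil})$. Expand
\[
u=\sum_{j=0}^{m-1}B^ju_j,\qquad u_j\in\Z^D,\quad\|u_j\|_\infty<B,\quad m=O(\sqrt{\log N}),
\]
with each player expanding their own coordinates.

Suppose that a row $h$ satisfies $h\cdot u=0$. Its carries
\[
c_j=B^{-j-1}\sum_{i\le j}B^i\,h\cdot u_i
\]
are integers with $|c_j|\le L$ and $c_{-1}=c_{m-1}=0$. They satisfy $h\cdot u_j=Bc_j-c_{j-1}$. In particular, $c_j$ is within $1/8$ of $h\cdot u_j/B$.

The players announce every coordinate of every $u_j/B$ to within $1/(8L)$, using $O(m)$ bits. For $0\le j\le m-2$, they round the resulting estimate of $Hu_j/B$ to the nearest integer vector $g_j$. Put $g_{-1}=g_{m-1}=0$. For every row $h$ with $h\cdot u=0$, the corresponding entry of $g_j$ is $c_j$. Define
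\[
w_j=u_j-J(Bg_j-g_{j-1}).
\]
Each player knows their own coordinates of $w_j$. By telescoping, $\sum_jB^jw_j=u$. Every row that vanishes on $u$ vanishes on all $w_j$. Hence $w_j\in V$ always, and $w_j\in V_0$ on accepting inputs.

Each player announces $\sum_jw_{j,i}w_{j,i'}$ for every pair $i,i'$ of their own coordinates. These are $O(1)$ rational numbers of size $O(mB^2)$ with bounded denominators, so they take $O(\sqrt{\log N})$ bits. By locality they determine $\sum_j\ell(w_j)^2$. The input passes if this sum is zero. Accepting inputs pass. On any input that passes, every $\ell(w_j)$ is zero, and so $\ell(u)=0$.
\end{proof}

\subsection{Tests without local squares}

We show that a test to which Lemma~\ref{lem:behrend} does not apply contains $\Eq$, a chain, or a triangle problem. Let $K_p\subset\Q^d$ be the common kernel of $E_p$, and let
\[
U=(E_1+E_2)\cap(E_2+E_3)\cap(E_1+E_3)
\]
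be the space of forms known to every pair.

\begin{lemma}\label{lem:eq}
If $\Lambda\cap E_p=0$ for all $p$ and $\Lambda\not\subset U$, then $\Eq$ reduces to $\cL$.
\end{lemma}
\begin{proof}
Say $\Lambda\not\subset E_2+E_3$. Choose $v\in K_2\cap K_3$ on which some form in $\Lambda$ is nonzero. Since $\Lambda\cap E_1=0$, the evaluation map $K_1\to\Lambda^*$ is onto. So there is $v'\in K_1$ with $\ell(v')=\ell(v)$ for every $\ell\in\Lambda$.

Put $\varphi(s,s')=sv-s'v'$. The first player's forms depend only on $s$, and the other players' forms depend only on $s'$. The space $\Lambda\circ\varphi$ is spanned by $s-s'$.
\end{proof}

For forms in $U$ we use the classical description of three subspaces of a vector space, which we prove in the form needed. Put $E_{pq}=E_p\cap E_q$ and $S=E_{12}+E_{23}+E_{13}$.

\begin{lemma}\label{lem:three}
There are forms $x_j\in E_1$, $y_j\in E_2$, $z_j\in E_3$, for $1\le j\le r$, such that:
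\begin{enumerate}
\item $x_j+y_j+z_j=0$ for all $j$.
\item $x_1,\dots,x_r,y_1,\dots,y_r$ is a basis of a complement of $S$ in $U$.
\item There is a linear map $\varphi:\Q^{2r}\to\Q^d$ under which the $x_j,y_j$ pull back to the coordinates, $S$ pulls back to zero, and $E_1,E_2,E_3$ pull back to the spans of the $x_j$, the $y_j$ and the $z_j$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the space of triples $(f_1,f_2,f_3)\in E_1\times E_2\times E_3$ with sum zero. Let $\mathcal R_0$ be spanned by the triples in $\mathcal R$ that have a zero entry. Choose the triples $(x_j,y_j,z_j)$ to be a basis of a complement of $\mathcal R_0$. For a coefficient vector $\alpha$, write $x(\alpha)=\sum_j\alpha_jx_j$, and similarly for $y$ and $z$.

The projection of $\mathcal R$ to its first entry is $F_1=E_1\cap(E_2+E_3)=E_1\cap U$. Hence $F_1$ is spanned by the $x_j$, $E_{12}$ and $E_{13}$. The analogous statements hold for $F_2$ and $F_3$. Any $\ell\in U$ is a sum $f_1+f_2$ with $f_p\in E_p$. Here $f_1=\ell-f_2$ lies in $F_1$, and likewise $f_2\in F_2$. So the $x_j$, the $y_j$ and $S$ span $U$.

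For independence, suppose that $x(\alpha)+y(\beta)=h_{12}+h_{23}+h_{13}$, with $h_{pq}\in E_{pq}$. Then
\[
h=x(\alpha)-h_{13}=h_{12}+h_{23}-y(\beta)
\]
lies in $E_{12}$. The triple
\[
(x(\alpha),y(\alpha),z(\alpha))-(h,-h,0)-(h_{13},0,-h_{13})
\]
has first entry zero. Thus $(x(\alpha),y(\alpha),z(\alpha))\in\mathcal R_0$, which forces $\alpha=0$. By symmetry, $\beta=0$.

Finally, let $P_p$ be a complement of $F_p$ in $E_p$. Suppose that $g_1+g_2+g_3\in U$, with $g_p\in P_p$. Then $g_1\in E_1\cap(E_2+E_3)=F_1$, so $g_1=0$, and similarly $g_2=g_3=0$. Hence the sum $U+P_1+P_2+P_3$ is direct. We can therefore prescribe the values of all $x_j,y_j$ while setting all forms in $S,P_1,P_2,P_3$ to zero. This gives $\varphi$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Suppose that $0\ne\Lambda\subset U$, and that no nonzero form in $\Lambda_\R$ has a local square. Then one of the following reduces to $\cL$:
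\begin{itemize}
\item $\Chain_n$, for some $1\le n\le\dim\Lambda$;
\item $\Tri_\theta$, for some $\theta$ of degree at most $\dim\Lambda$ with no real conjugate.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:three}, there are linear maps $A,B:\Lambda\to\Q^r$ and $s:\Lambda\to S$ with
\[
\ell=x(A\ell)+y(B\ell)+s(\ell).
\]
Extend them to $\Lambda_\R$.

Two kinds of products are local. First, $2x(\alpha)y(\alpha)=z(\alpha)^2-x(\alpha)^2-y(\alpha)^2$. Second, the product of $h\in E_{pq}$ and $f\in U$ is local, because $f\in E_p+E_q$. So the product of any member of $S$ with any member of $U$ is local, and the same holds for their real spans.

If $A\ell$ and $B\ell$ are linearly dependent, then $\ell=\lambda x(\alpha)+\mu y(\alpha)+s(\ell)$ for some real $\lambda,\mu$ and real vector $\alpha$. The preceding observations make $\ell^2$ local. By hypothesis, then, $\lambda A+\mu B$ is injective on $\Lambda_\R$ for every real $(\lambda,\mu)\ne(0,0)$.

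We may change the basis of $\Lambda$. We may also change the basis of $\Q^r$, by taking linear combinations of the triples $(x_j,y_j,z_j)$. So we may put the pair $(A,B)$ in Kronecker normal form over $\Q$ \cite[Chapter XII]{Gan59}. It is then a direct sum of blocks of three kinds:
\begin{enumerate}
\item[(i)] blocks with $n$ rows and $n+1$ columns, where $n\ge0$;
\item[(ii)] blocks with $n+1$ rows and $n$ columns, where $n\ge0$, with $Ae_j=e_j$ and $Be_j=-e_{j-1}$ for $1\le j\le n$;
\item[(iii)] square blocks.
\end{enumerate}
Injectivity excludes kind (i). Since $\Lambda\ne0$, some block has at least one column. Apply the map $\varphi$ of Lemma~\ref{lem:three}, and set all $x_j,y_j$ outside this block to zero. This is a reduction from the test given by that block.

A block of kind (ii) gives $\Chain_n$. A square block gives the equations $A^{\mathsf T}x+B^{\mathsf T}y=0$, where now $A,B$ denote the matrices of the block. Every nontrivial real combination of them is invertible. So the equations read $y=Mx$ for a rational matrix $M$ with no real eigenvalue. Restrict $x$ and $y$ to a minimal nonzero $M$-invariant rational subspace. This subspace is isomorphic to $\Q(\theta)$, with $M$ acting as multiplication by an eigenvalue $\theta$. All conjugates of $\theta$ are eigenvalues of $M$, so none is real. The restricted test is $\Tri_\theta$.
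\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit exists by Lemma~\ref{lem:limit}. A player who knows $\ell$ can announce the answer, so assume that no player does.

\emph{The square is local.} The upper bound is Lemma~\ref{lem:behrend}. For the lower bound, choose $v_p\in K_p$ with $\ell(v_p)=1$. On the input $s_1v_1+s_2v_2+s_3v_3$, the view of player $p$ does not depend on $s_p$, and $\ell=s_1+s_2+s_3$. So Exactly-$N$ reduces to our problem, and the bound of \cite{JLLOS25} applies.

From now on, assume that $\ell^2$ is not local.

\emph{All pairs know $\ell$.} For each $p$, write $\ell=b_p-a_{p+1}$ with $b_p\in E_p$ and $a_{p+1}\in E_{p+1}$. After clearing denominators, this is an instance of \eqref{eq:twist} with $\tau$ a fixed nonzero multiple of $\ell(v)$. Since $|\tau|=O(N)$, the players can solve it modulo an integer $M=\Theta(N)$ that exceeds $|\tau|$. Hence $c(N)\le(\kappa+o(1))\log N$.

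For the converse, apply Lemma~\ref{lem:pencil} with $\dim\Lambda=1$. An algebraic number of degree one is real, so $\Chain_1$ reduces to our problem. By Fact~\ref{fact:lift}, $c(N)\ge t(\lfloor N/C\rfloor)-4$ for some constant $C$. This is $(\kappa-o(1))\log N$.

\emph{One or two pairs know $\ell$.} Write $\ell=f_p+f_q$, with $f_p\in E_p$ and $f_q\in E_q$. Player $p$ announces $f_p(v)$ using $\log N+O(1)$ bits, and player $q$ gives the answer. Since $\ell\notin U$, Lemma~\ref{lem:eq} gives the matching lower bound.

\emph{No pair knows $\ell$.} Write $\ell=f_1+f_2+f_3$. Two players announce their summands, using $2\log N+O(1)$ bits, and the third gives the answer.

For the lower bound, choose $v_p\in K_{p-1}\cap K_{p+1}$ with $\ell(v_p)=1$. The map $(s_1,s_2,s_3)\mapsto\sum_ps_pv_p$ is a reduction from the test in which player $p$ knows only $s_p$ and the equation is $s_1+s_2+s_3=0$. In that test, the inputs giving one transcript form a product set. A product set of accepting inputs has at most one element, because any two coordinates determine the third. There are $\Omega(N^2)$ accepting inputs, so $c(N)\ge2\log N-O(1)$.
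\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
We use induction on $d$. If $\Lambda=0$, then (a) holds.

Suppose that some nonzero $\ell\in\Lambda_\R$ has a local square. The set $V'=\{v\in\Q^d:\ell(v)=0\}$ is a proper rational subspace containing all accepting inputs. Let $\cL'$ be the restriction of $\cL$ to $V'$, written in a basis of the lattice $V'\cap\Z^d$. Then $\cL'$ reduces to $\cL$. By Lemma~\ref{lem:behrend}, for some constant $C$,
\[
\cc_N(\cL)\le O(\sqrt{\log N})+\cc_{CN}(\cL').
\]
So whichever of (a), (b), (c) holds for $\cL'$ also holds for $\cL$.

Otherwise $\Lambda\cap E_p=0$ for all $p$, since a form known to one player has a local square. If $\Lambda\not\subset U$, then Lemma~\ref{lem:eq} gives (b), as $\omega\le3$. If $\Lambda\subset U$, then Lemma~\ref{lem:pencil} gives either (c) or a reduction from some $\Chain_n$. In the latter case, (b) follows from Lemma~\ref{lem:chain}.
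\end{proof}

\end{document}
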